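\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newlist{sublemma}{enumerate}{1}
\setlist[sublemma,1]{label=\textup{(\alph*)}}
\newlist{orderedlist}{enumerate}{1}
\setlist[orderedlist,1]{label=\textup{(\roman*)}}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\GCH}{\textup{GCH}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Diamonds and the separation of closed discrete sets}
\author{Claude}
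\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $V=L$, then first countable spaces which are normal, or countably paracompact, are collectionwise Hausdorff. Nyikos asked whether the countably paracompact ones must then be strongly collectionwise Hausdorff, as the normal ones are. We give a locally compact counterexample. We also show that the hypothesis $V=L$ cannot be replaced by GCH together with diamond on every stationary set, even for normal Moore spaces.
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{collectionwise Hausdorff} if the points of any closed discrete set can be given pairwise disjoint open neighbourhoods. It is \emph{strongly collectionwise Hausdorff} if these can be chosen to form a discrete family. Interest in these properties comes from the normal Moore space problem. Fleissner \cite{Fle74} showed that if $V=L$, then normal first countable spaces are collectionwise Hausdorff. By normality, they are then strongly collectionwise Hausdorff. Watson \cite{Wat85} proved that if $V=L$, then countably paracompact first countable spaces are collectionwise Hausdorff as well; see \cite{Bal88} for locally compact spaces. Without normality, however, there is no evident way to pass from a disjoint family to a discrete one. Nyikos asked whether $V=L$ implies that first countable, countably paracompact spaces are strongly collectionwise Hausdorff. Szeptycki asked whether this holds outright for those which are collectionwise Hausdorff. Both questions are recorded in \cite{Pea03}.

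By work of Burke \cite{Bur84}, the product measure extension axiom implies that there are no counterexamples. Kemoto, Smith and Szeptycki \cite{KSS00} showed that in~$L$ there are none among the subspaces of~$\w_1^2$. Balogh, Eisworth, Gruenhage, Pavlov and Szeptycki \cite{BEGPS04} constructed a countably paracompact, non-normal subspace of~$\w_1^2$ from a thin, countably metacompact ladder system, and left open whether such a system can exist. That construction would answer the second question, but by \cite{KSS00} it cannot be carried out in~$L$.

We answer both questions in the negative. If $V=L$, then there is a locally compact, first countable, countably paracompact, collectionwise Hausdorff space of size~$\aleph_1$ which is not strongly collectionwise Hausdorff (Theorem~\ref{thm:L}).

Our second result concerns the hypothesis of Fleissner's and Watson's theorems. Fleissner used a diamond principle for systems of stationary sets, which does not follow from the usual ones \cite{Sh81}. Nevertheless, for closed discrete sets of size~$\aleph_1$ the principle~$\diamondsuit^*$ suffices. This is due to Shelah for normal spaces, and to Smith and Szeptycki for countably paracompact ones; see \cite{SS00}. On the other hand, $\GCH$ does not suffice \cite{DS79}. The counterexample there comes from a uniformisation property, which contradicts~$\diamondsuit_S$ for some stationary set~$S$. This leaves the intermediate assumption that $\diamondsuit_S$ holds for every stationary~$S$. We show that it is consistent with $\GCH$ and the existence of a normal Moore space of size~$\aleph_1$ which is not collectionwise Hausdorff (Theorem~\ref{thm:diamonds}). Normal Moore spaces are countably paracompact, so this applies to both theorems.

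\subsection{The contents of the paper}

In Section~\ref{sec:L} we start with $\aleph_1$ many disjoint convergent sequences, and add points which prevent their limits from having a discrete separation. There are two demands on the new points:
\begin{itemize}
\item for every colouring of the sequences by countably many colours, almost every new point is close to only one colour (Lemma~\ref{lem:small});
\item any decreasing sequence of sets has a common accumulation point, unless this is ruled out by one of these colourings (Proposition~\ref{prop:dichotomy}).
\end{itemize}
The first resembles the thinness of ladder systems studied in \cite{BEGPS04}. The second allows us to replace an arbitrary countable open cover by a colouring, and so gives countable paracompactness. The topology is defined by recursion, in the manner of \cite{Ost76,JKR76}.

In Section~\ref{sec:diamonds} we force a weighted graph on~$\w_1$, together with functions which make an associated Moore space normal. To show that diamonds hold we keep these functions large along a given ladder (Proposition~\ref{prop:diamond}). To show that the space is not collectionwise Hausdorff we build a ladder along which they can be kept small (Proposition~\ref{prop:edge}). The second argument uses Shelah's method of trees of conditions \cite{Sh77}. As in the treatment of uniformisation by Greenberg and Shelah \cite{GS21}, we obtain upper bounds by making the first generic object trivial at the limit ordinal, and use these bounds to find a branch through the trees.

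The two sections can be read independently. We do not know whether large cardinals are needed for a model in which all first countable, countably paracompact spaces are strongly collectionwise Hausdorff.

\subsection{Notation and terminology}

All spaces are Hausdorff. A family of sets is \emph{discrete} if every point has a neighbourhood meeting at most one of them. A space is \emph{countably paracompact} if every countable open cover has a locally finite open refinement. A point~$y$ is an \emph{accumulation point} of~$F$ if it is in the closure of $F\setminus\{y\}$. Partitions may have empty parts.

In a notion of forcing, $q\ge p$ means that $q$ is the stronger condition. We write $\HH_\chi$ for the sets of hereditary size less than~$\chi$. For a stationary subset~$S$ of a regular uncountable cardinal~$\kappa$, the principle $\diamondsuit_S$ asserts that there is a sequence $\seq{A_\delta}_{\delta\in S}$ such that for every $A\subseteq\kappa$, we have $A\cap\delta=A_\delta$ for stationarily many $\delta\in S$.

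\subsection{Reflecting sequences}

The only consequence of $V=L$ needed in Section~\ref{sec:L} is the following variant of Devlin's principle~$\diamondsuit^\sharp$ \cite{Dev82}. It has a standard proof by condensation.

\begin{definition}\label{def:reflecting}
A sequence $\seq{M_\alpha}_{\alpha<\w_1}$ of countable sets is \emph{reflecting} if:
\begin{sublemma}
\item for every $K\colon\w_1\to\w$ and $C\subseteq\w_1$, there are club many~$\alpha$ such that $K\rest\alpha$ and $C\cap\alpha$ are in~$M_\alpha$;
\item every $a\in\HH_{\w_2}$ belongs to a countable $N\prec\HH_{\w_2}$ whose transitive collapse equals $M_{N\cap\w_1}$.
\end{sublemma}
\end{definition}

\begin{lemma}\label{lem:reflecting}
If $V=L$ then there is a reflecting sequence.
\end{lemma}

\begin{proof}
Let $\Gamma_\alpha$ be the set of $\gamma<\w_1$ such that $L_\gamma$ is a model of $\mathrm{ZF}^-$ whose first uncountable ordinal is~$\alpha$. This set is bounded, since $\alpha$ is countable in some countable level of~$L$. Let $M_\alpha=\bigcup_{\gamma\in\Gamma_\alpha}L_\gamma$.

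We have $\HH_{\w_2}=L_{\w_2}$. If $N\prec L_{\w_2}$ is countable and $\alpha=N\cap\w_1$, then the collapse of~$N$ is $L_\gamma$ for some $\gamma\in\Gamma_\alpha$. Applying this to a continuous chain of models containing $K$ and~$C$ gives~(a).

For (b), let $N$ consist of the elements definable in $L_{\w_2}$ from~$a$. Then $N\prec L_{\w_2}$; let $\alpha$ and $\gamma$ be as above. Every element of $L_\gamma$ is definable there from the image of~$a$. So any transitive model of $\mathrm{ZF}^-$ which has $L_\gamma$ as an element sees that $L_\gamma$, and hence~$\alpha$, is countable. Thus $\gamma=\max\Gamma_\alpha$ and $M_\alpha=L_\gamma$.
\end{proof}

\section{Countable paracompactness in the constructible universe}\label{sec:L}

\begin{theorem}\label{thm:L}
Suppose that there is a reflecting sequence; for example, that $V=L$. Then there is a locally compact, first countable, zero-dimensional space~$X$ of size~$\aleph_1$ such that:
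\begin{sublemma}
\item $X$ is countably paracompact;
\item $X$ is collectionwise Hausdorff;
\item there is a closed discrete $D\subseteq X$ such that no family $\seq{U_d}_{d\in D}$ of open sets with $d\in U_d$ is locally finite.
\end{sublemma}
In particular, $X$ is not strongly collectionwise Hausdorff.
\end{theorem}

For the rest of the section we fix a reflecting sequence $\seq{M_\alpha}$.

\subsection{Adding limit points}

The space will be a disjoint union $X=Z\cup D\cup Y$. Here $Z=\w_1\times\w$; the set $D$ consists of the points $d_\alpha=(\alpha,\w)$ for $\alpha<\w_1$; and $Y=\bigcup_{\alpha<\w_1}Y_\alpha$, where
\[
Y_\alpha\subseteq\{(\alpha,\w+1+i):i<\w\}
\]
is to be determined. The \emph{height} $h(x)$ of a point is its first coordinate. Let $T=Z\cup Y$, and for $\alpha\le\w_1$ let $T_\alpha=\{x\in T:h(x)<\alpha\}$.

By recursion we define the sets $Y_\alpha$ and topologies on the sets~$T_\alpha$, so that:
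\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $T_\alpha$ is Hausdorff, and each point has a countable neighbourhood base of compact open sets;
\item if $\beta<\alpha$ then $T_\beta$ is an open subspace of~$T_\alpha$;
\item $h\colon T_\alpha\to\w_1$ is continuous, where $\w_1$ has the order topology;
\item $Z\cap T_\alpha$ is dense in~$T_\alpha$, and consists of isolated points.
\end{enumerate}

In any of these spaces, and later in~$X$, for $A\subseteq\w_1$ we let
\[
A^*=\bigcup\,\{U: U\text{ is open and }U\cap Z\subseteq A\times\w\}.
\]
The set $A^*$ is open and increases with~$A$. Whether a point belongs to it is unaffected by passing to an open subspace containing that point, so we need not specify the space. Note that $A^*\cap T_\alpha=(A\cap\alpha)^*\cap T_\alpha$.

\begin{definition}\label{def:request}
Let $\alpha<\w_1$ be a limit ordinal, and suppose that the space $T_\alpha$ has been defined. A \emph{request at~$\alpha$} is a decreasing sequence $\seq{F_n}_{n<\w}\in M_\alpha$ of subsets of~$T_\alpha$ for which there are a decreasing sequence $\seq{A_n}_{n<\w}$ of subsets of~$\alpha$, and points $x_n\in F_n\cap A_n^*$, such that:
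\begin{orderedlist}
\item the ordinals $h(x_n)$ converge to~$\alpha$;
\item every function from $\alpha$ to $\w$ which is in $M_\alpha$ is constant on some~$A_n$;
\item every closed unbounded subset of $\alpha$ which is in $M_\alpha$ contains some~$A_n$.
\end{orderedlist}
\end{definition}

The witnesses $\seq{A_n}$ and $\seq{x_n}$ are not required to be in~$M_\alpha$.

We now give the recursion. At a limit~$\alpha$, a subset of $T_\alpha$ is open if its intersection with each earlier $T_\beta$ is open. This preserves (T1)--(T4).

To pass from $T_\alpha$ to $T_{\alpha+1}$, we add the points of $\{\alpha\}\times\w$ as isolated points. If $\alpha$ is not a limit ordinal, or there are no requests at~$\alpha$, we let $Y_\alpha=\emptyset$. Otherwise, list the requests as $\seq{F^i_n}_{n<\w}$ for $i<\nu$, where $\nu\le\w$, and choose witnesses $\seq{A^i_n}$ and~$\seq{x^i_n}$. Fix a sequence $\seq{\alpha_j}_{j<\w}$ cofinal in~$\alpha$, and a function $j\mapsto i(j)$ from $\w$ to~$\nu$ which takes each value infinitely often.

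Let $\varepsilon_0=0$. Given $\varepsilon_j<\alpha$, let $i=i(j)$, and find $n\ge j$ such that $h(x^i_n)>\max\{\varepsilon_j,\alpha_j\}$. Let $\varepsilon_{j+1}=h(x^i_n)$. Since $x^i_n\in F^i_j\cap(A^i_j)^*$, by (T1) and~(T3) this point has a compact open neighbourhood $B_j\subseteq T_\alpha$ satisfying
\begin{equation}\label{eq:blocks}
B_j\cap F^{i(j)}_j\ne\emptyset,\qquad B_j\subseteq\big(A^{i(j)}_j\big)^*,\qquad h[B_j]\subseteq(\varepsilon_j,\varepsilon_{j+1}].
\end{equation}
We let $Y_\alpha$ consist of the points $y_i=(\alpha,\w+1+i)$ for $i<\nu$, and give $y_i$ the basic neighbourhoods
\[
V_k(y_i)=\{y_i\}\cup\bigcup\,\{B_j:j\ge k\text{ and }i(j)=i\}\qquad(k<\w).
\]
These sets are compact and open, and meet~$Z$. The function $h$ is continuous at~$y_i$ because $\sup_j\varepsilon_j=\alpha$. So points of different heights have disjoint neighbourhoods. The same holds for distinct points of height~$\alpha$, since the sets $V_0(y_i)$ are pairwise disjoint and miss $\{\alpha\}\times\w$. Thus (T1)--(T4) hold for $\alpha+1$. By~\eqref{eq:blocks}, the point $y_i$ is an accumulation point of $F^i_n$ for every~$n$.

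This defines the space $T=T_{\w_1}$. Finally, we let $T$ be an open subspace of~$X$, and give $d_\alpha$ the basic neighbourhoods $\{\alpha\}\times[k,\w]$, for $k<\w$. We call the open set $\{\alpha\}\times[0,\w]$ the \emph{$\alpha$-th column}. It is disjoint from $V_0(y)$ for all $y\in Y_\alpha$. So $X$ satisfies (T1), (T3) and~(T4). In particular, it is locally compact, first countable and zero-dimensional. The set $D$ is closed and discrete in~$X$.

\subsection{Small sets}

We say that $F\subseteq X$ is \emph{small} if $h[F]$ is nonstationary. The small sets form a $\sigma$-ideal. For a club $C\subseteq\w_1$, let $W(C)=h^{-1}[\w_1\setminus C]$.

\begin{lemma}\label{lem:small}\leavevmode
\begin{sublemma}
\item If $A$ and $B$ are disjoint then so are $A^*$ and~$B^*$. The $\alpha$-th column is contained in $A^*$ if $\alpha\in A$, and is disjoint from $A^*$ otherwise.
\item If $\seq{E_l}_{l<\w}$ is a partition of~$\w_1$, then $X\setminus\bigcup_l E_l^*$ is small.
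\item If $C$ is a club, then $W(C)$ is open, metrisable, and disjoint from~$C^*$.
\item If $C$ is a club, then $X\setminus C^*$ is small.
\end{sublemma}
\end{lemma}

\begin{proof}
Part (a) holds because $Z$ is dense and the columns are open.

For (b), let $K$ take the value $l$ on~$E_l$. Suppose that $K\rest\alpha\in M_\alpha$; this holds for club many~$\alpha$. The $\alpha$-th column is contained in $E^*_{K(\alpha)}$. If $y_i\in Y_\alpha$, then by Definition~\ref{def:request}(ii), $A^i_k\subseteq E_l$ for some $k$ and~$l$. By~\eqref{eq:blocks}, $V_k(y_i)\cap Z\subseteq A^i_k\times\w$, and so $y_i\in E_l^*$.

The proof of (d) is the same, using Definition~\ref{def:request}(iii) at those limit points $\alpha$ of~$C$ for which $C\cap\alpha\in M_\alpha$.

For (c), the set $\w_1\setminus C$ is a disjoint union of countable open intervals. As $h$ is continuous, $W(C)$ is a disjoint union of countable open subspaces. Each of these is regular and second countable, so $W(C)$ is metrisable. Also $W(C)\subseteq(\w_1\setminus C)^*$, so by~(a) it misses~$C^*$.
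\end{proof}

The next proposition is the main step. It is here that we need $M_\alpha$ to be equal to the collapse of an elementary submodel, rather than to merely contain it.

\begin{proposition}\label{prop:dichotomy}
Let $\seq{F_n}_{n<\w}$ be a decreasing sequence of subsets of~$T$. At least one of the following holds:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item some point of $Y$ is an accumulation point of every~$F_n$;
\item there are a partition $\seq{E_l}_{l<\w}$ of $\w_1$ and numbers $n_l<\w$ such that every set $E_l^*\cap F_{n_l}$ is small.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the sets $A\subseteq\w_1$ such that $A^*\cap F_n$ is small for some~$n$. This collection is closed under subsets. Let $J$ be the $\sigma$-ideal that it generates. Every nonstationary set is in~$J$: if $A$ misses a club~$C$, then $A^*\subseteq X\setminus C^*$ is small. Suppose that (2) fails. Then $\w_1\notin J$.

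The sequence $\seq{F_n}$, and the function assigning to each point of~$X$ its sequence of basic neighbourhoods, are elements of~$\HH_{\w_2}$. Let $N$ be a model containing both, given by Definition~\ref{def:reflecting}(b). Let $\alpha=N\cap\w_1$, and let $\pi\colon N\to M_\alpha$ be the collapse. Then $\alpha$ is a limit ordinal, $N\cap T=T_\alpha$, and $\pi$ fixes each point of~$T_\alpha$. Hence
\[
\seq{F_n\cap T_\alpha}_{n<\w}=\pi(\seq{F_n}_{n<\w})\in M_\alpha.
\]
We show that this sequence is a request at~$\alpha$. The point added for it then witnesses~(1).

List the functions from $\w_1$ to $\w$ which are in~$N$ as $\seq{K_n}_{n<\w}$. Let $A_0=\w_1$. Given $A_n\in N\setminus J$, since $J$ is a $\sigma$-ideal, there is some $m$ for which
\[
A_{n+1}=A_n\cap K_n^{-1}\{m\}
\]
is not in~$J$. This set is again in~$N$.

Fix an increasing sequence $\seq{\alpha_n}$ cofinal in~$\alpha$. As $A_n\notin J$, the set $A_n^*\cap F_n$ is not small, and so has points of height above~$\alpha_n$. By elementarity there is such a point $x_n$ in~$N$. Then $x_n\in(F_n\cap T_\alpha)\cap(A_n\cap\alpha)^*$, and the heights $h(x_n)$ converge to~$\alpha$.

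It remains to check (ii) and (iii) of Definition~\ref{def:request} for the sets $A_n\cap\alpha$. Since $\pi$ is onto~$M_\alpha$, every function from $\alpha$ to~$\w$ in~$M_\alpha$ is $\pi(K_n)=K_n\rest\alpha$ for some~$n$, and is therefore constant on $A_{n+1}\cap\alpha$. Similarly, every closed unbounded subset of~$\alpha$ in~$M_\alpha$ is $C\cap\alpha$ for some club $C\in N$. The characteristic function of~$C$ is constant on some~$A_n$. Since $A_n\notin J$, it is stationary, and so $A_n\subseteq C$.
\end{proof}

\begin{corollary}\label{cor:accumulation}
Every subset of $T$ which is not small has an accumulation point.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:dichotomy} with every $F_n$ equal to the given set~$F$. In case~(2), $F$ would be small by Lemma~\ref{lem:small}(b).
\end{proof}

\subsection{Covering and separation}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
We start with (c). Let $U_\alpha$ be an open neighbourhood of~$d_\alpha$, for $\alpha<\w_1$. Choose $z_\alpha\in U_\alpha\cap(\{\alpha\}\times\w)$. By Corollary~\ref{cor:accumulation}, $\{z_\alpha:\alpha<\w_1\}$ has an accumulation point. Each neighbourhood of that point meets infinitely many~$U_\alpha$.

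\smallskip

For (b), let $F\subseteq X$ be closed and discrete. By Corollary~\ref{cor:accumulation}, there is a club~$C$ such that $F\cap T\subseteq W(C)$. As $W(C)$ is open and metrisable, the points of $F\cap W(C)$ have pairwise disjoint open neighbourhoods inside~$W(C)$. Each remaining point of~$F$ is $d_\alpha$ for some $\alpha\in C$. To it we assign the $\alpha$-th column, which misses~$W(C)$.

\smallskip

For (a), let $\{G_n:n<\w\}$ be an open cover of~$X$, and let $U_n=G_0\cup\dots\cup G_n$. It suffices to find a locally finite open refinement of $\{U_n:n<\w\}$, since a member which is contained in~$U_n$ can then be replaced by its intersections with $G_0,\dots,G_n$.

The sets $F_n=T\setminus U_n$ have no common accumulation point. So Proposition~\ref{prop:dichotomy} gives a partition $\seq{E_l}$ and numbers~$n_l$ as in~(2). Split each $E_l$ according to the least $k$ such that $d_\alpha\in U_k$, and assign to the $k$-th piece the number $\max\{n_l,k\}$. This preserves~(2). So we may assume that $d_\alpha\in U_{n_l}$ for all $\alpha\in E_l$. By Lemma~\ref{lem:small}(a) we then have $E_l^*\setminus U_{n_l}=E_l^*\cap F_{n_l}$, which is small.

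Let $O_l=E_l^*\cap U_{n_l}$ and $O=\bigcup_l O_l$. The sets $O_l$ are open and pairwise disjoint, and by Lemma~\ref{lem:small}(b), $X\setminus O$ is small. Using Lemma~\ref{lem:small}(d), choose clubs $C_0\supseteq C_1\supseteq C_2$ such that
\[
h^{-1}[C_0]\subseteq O,\qquad h^{-1}[C_1]\subseteq C_0^*,\qquad h^{-1}[C_2]\subseteq C_1^*.
\]
Then $X=C_0^*\cup W(C_1)$. We cover these two open sets separately.

By Lemma~\ref{lem:small}(c), $C_0^*\subseteq h^{-1}[C_0]\subseteq O$. So
\[
\mathcal V_0=\{O_l\cap C_0^*:l<\w\}
\]
covers~$C_0^*$. This family is locally finite in~$X$. Indeed, each $O_l$ meets at most one of its members, and the points outside~$O$ lie in the open set $W(C_0)$, which meets none.

Since $W(C_2)$ is metrisable, it has an open cover $\mathcal W$, locally finite in $W(C_2)$, each member of which is contained in some~$U_n$. Then
\[
\mathcal V_1=\{V\cap W(C_1):V\in\mathcal W\}
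\]
covers~$W(C_1)$. It is locally finite at the points of the open set~$W(C_2)$. All other points lie in the open set~$C_1^*$, which misses~$W(C_1)$. Thus $\mathcal V_0\cup\mathcal V_1$ is the required refinement.
\end{proof}

\section{Diamonds on all stationary sets}\label{sec:diamonds}

\begin{theorem}\label{thm:diamonds}
There is a generic extension of~$L$, preserving cardinals and cofinalities, in which:
\begin{sublemma}
\item $\GCH$ holds;
\item $\diamondsuit_S$ holds for every stationary subset $S$ of every regular uncountable cardinal;
\item there is a normal, metacompact Moore space of size~$\aleph_1$ which is not collectionwise Hausdorff.
\end{sublemma}
\end{theorem}

Until the last paragraph of the proof, we only assume that the ground model~$V$ satisfies $\GCH$.

\subsection{Weightings}

\begin{definition}
A \emph{weighting} of an ordinal $\gamma\le\w_1$ is a function $w\colon[\gamma]^2\to\w$ such that whenever $\beta<\alpha<\gamma$, only finitely many $\beta'\le\beta$ satisfy $w(\beta',\alpha)>0$. Given~$w$, an \emph{edge} of a function $f\colon\gamma\to\w$ is a pair $\{\beta,\alpha\}$ such that
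\[
w(\beta,\alpha)>\max\{f(\beta),f(\alpha)\}.
\]
\end{definition}

We use a standard way of turning a graph into a Moore space.

\begin{lemma}\label{lem:space}
Suppose that $w$ is a weighting of $\w_1$ such that:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item for every $H\colon\w_1\to2$ there is some $f\colon\w_1\to\w$ such that $H$ is constant on each edge of~$f$;
\item every $f\colon\w_1\to\w$ has an edge.
\end{enumerate}
Then there is a space as in Theorem~\ref{thm:diamonds}(c).
\end{lemma}

\begin{proof}
Take the disjoint union of $\w_1$ and $[\w_1]^2$. The pairs are isolated, and $\alpha<\w_1$ has the basic neighbourhoods
\[
U_k(\alpha)=\{\alpha\}\cup\big\{\{\alpha,\beta\}:w(\alpha,\beta)>k\big\}\qquad(k<\w).
\]
For $\alpha\ne\beta$, the sets $U_k(\alpha)$ and $U_l(\beta)$ meet exactly when $w(\alpha,\beta)>\max\{k,l\}$. So the space is Hausdorff and its basic sets are clopen. The covers consisting of the isolated singletons and the sets $U_k(\alpha)$, one cover for each~$k$, form a development. No point is in more than two of the sets $U_0(\alpha)$, so the space is metacompact. By~(B), the points of the closed discrete set~$\w_1$ do not have pairwise disjoint neighbourhoods.

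Let $F_0$ and $F_1$ be disjoint closed sets. Apply (A) to the characteristic function of $F_1\cap\w_1$, obtaining~$f$. Then the two sets
\[
F_i\cup\bigcup_{\alpha\in F_i\cap\w_1}\big(U_{f(\alpha)}(\alpha)\setminus F_{1-i}\big)\qquad(i<2)
\]
are open and disjoint. So the space is normal.
\end{proof}

A function on a successor ordinal can be extended to any larger countable ordinal without creating edges.

\begin{lemma}\label{lem:fill}
Let $\gamma\le\gamma'<\w_1$, let $w$ be a weighting of $\gamma'+1$, and let $m<\w$. There is a function $t\colon(\gamma,\gamma']\to\w\setminus m$ such that if $f\colon\gamma'+1\to\w$ and $f\ge t$ on $(\gamma,\gamma']$, then every edge of~$f$ is contained in $\gamma+1$.
\end{lemma}

\begin{proof}
List $(\gamma,\gamma']$ without repetitions as $\alpha_0,\alpha_1,\dots$. Let $t(\alpha_n)$ be the largest of~$m$, the numbers $w(\alpha_k,\alpha_n)$ for $k<n$, and the numbers $w(\beta,\alpha_n)$ for $\beta\le\gamma$. Only finitely many of these are non-zero.
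\end{proof}

We fix such a function $t(w,\gamma,m)$ for each choice of the arguments.

\subsection{The iteration}

By recursion we define notions of forcing $\PP_\xi$ for $\xi\le\w_2$, and $\PP_\xi$-names $\dot H_\xi$, for $\xi<\w_2$, for functions from $\w_1^V$ to~$2$. The names are supplied by bookkeeping, as explained after Lemma~\ref{lem:preservation}.

\begin{definition}\label{def:iteration}
A condition in $\PP_\xi$ is a triple $p=(\gamma^p,w^p,\seq{f^p_\eta}_{\eta\in u^p})$ such that:
\begin{orderedlist}
\item $\gamma^p<\w_1$, and $w^p$ is a weighting of $\gamma^p+1$;
\item $u^p\subseteq\xi$ is countable, and $f^p_\eta\colon\gamma^p+1\to\w$ for all $\eta\in u^p$;
\item for all $\eta\in u^p$, the restriction $p\rest\eta=(\gamma^p,w^p,\seq{f^p_\zeta}_{\zeta\in u^p\cap\eta})$ is in~$\PP_\eta$, and forces that $\dot H_\eta$ is constant on each edge of~$f^p_\eta$.
\end{orderedlist}
We call $\gamma^p$ the \emph{height} of~$p$ and $u^p$ its \emph{support}. For triples satisfying (i) and~(ii), $q$ \emph{extends}~$p$ if $\gamma^q\ge\gamma^p$, $w^q\supseteq w^p$, $u^q\supseteq u^p$, and $f^q_\eta\supseteq f^p_\eta$ for all $\eta\in u^p$. We let $\PP=\PP_{\w_2}$.
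\end{definition}

If $\zeta\le\xi$ then $\PP_\zeta\subseteq\PP_\xi$, and $p\rest\zeta\in\PP_\zeta$ for all $p\in\PP_\xi$. We will usually recognise conditions by the following criterion.

\begin{lemma}\label{lem:criterion}
Let $r$ satisfy (i) and (ii) of Definition~\ref{def:iteration}. Suppose that for every $\eta\in u^r$, each edge of $f^r_\eta$ is an edge of $f^p_\eta$ for some $p\in\PP_\xi$ which $r$ extends. Then $r\in\PP_\xi$.
\end{lemma}

\begin{proof}
We show by induction on $\zeta\le\xi$ that $r\rest\zeta\in\PP_\zeta$. Let $\eta\in u^r\cap\zeta$, let $e$ be an edge of $f^r_\eta$, and let $p$ be given by the hypothesis. Then $r\rest\eta$ is a condition extending $p\rest\eta$, so it forces that $\dot H_\eta$ is constant on~$e$.
\end{proof}

Suppose that $\zeta\le\xi$, that $p\in\PP_\xi$, and that $q\in\PP_\zeta$ extends $p\rest\zeta$. For $m<\w$, we obtain $q\vee_m p$ from~$q$ by adding the coordinates
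\[
f^p_\eta\cup t(w^q,\gamma^p,m)\qquad(\eta\in u^p\setminus\zeta).
\]
By Lemmas \ref{lem:fill} and~\ref{lem:criterion}, this is a condition in~$\PP_\xi$. It extends~$p$, and its restriction to~$\zeta$ is~$q$. Hence $\PP_\zeta$ is a complete suborder of~$\PP_\xi$, with projection $p\mapsto p\rest\zeta$. In particular, if $p$ forces a value for $\dot H_\zeta(\beta)$, then so does $p\rest\zeta$.

Taking $\zeta=0$, we see that every condition has extensions of arbitrarily large height. We can also add any countable set to the support, by using functions with no edges on the new coordinates.

\begin{lemma}\label{lem:limit}
Let $\seq{p_n}_{n<\w}$ be an increasing sequence in~$\PP_\xi$, whose heights increase strictly to~$\delta$. Let $u=\bigcup_n u^{p_n}$, and for $\eta\in u$ let $F_\eta\colon\delta\to\w$ be the union of the functions~$f^{p_n}_\eta$. Let $\zeta\le\xi$, and let $q\in\PP_\zeta$ extend every $p_n\rest\zeta$. Suppose that for all $\eta\in u\setminus\zeta$,
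\[
F_\eta(\beta)\ge w^q(\beta,\delta)\quad\text{for all but finitely many }\beta<\delta.
\]
Then $\seq{p_n}$ has an upper bound $r\in\PP_\xi$ with $r\rest\zeta=q$. Moreover, the parities of the numbers $f^r_\eta(\alpha)$, for $\eta\in u\setminus\zeta$ and $\delta<\alpha\le\gamma^q$, can be prescribed.
\end{lemma}

\begin{proof}
We add to $q$ a coordinate $f^r_\eta\supseteq F_\eta$ for each $\eta\in u\setminus\zeta$. Let $f^r_\eta(\delta)$ be at least $w^q(\beta,\delta)$ for each of the finitely many exceptional~$\beta$. Above $\delta$, choose values of the prescribed parities which are at least those of $t(w^q,\delta,0)$. Every edge of $f^r_\eta$ is then contained in~$\delta$, and so is an edge of some~$f^{p_n}_\eta$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{lemma}\label{lem:preservation}
Each $\PP_\xi$ is countably closed, has size at most~$\aleph_2$, and has the $\aleph_2$-chain condition.
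\end{lemma}

\begin{proof}
Let $\seq{p_n}$ be increasing. If the heights are eventually constant, then the coordinatewise union is a condition by Lemma~\ref{lem:criterion}. Otherwise we may assume that they increase strictly to some~$\delta$. Extend $\bigcup_n w^{p_n}$ to a weighting $w$ of $\delta+1$ by letting $w(\beta,\delta)=0$ for all $\beta<\delta$. Apply Lemma~\ref{lem:limit} with $\zeta=0$ and $q=(\delta,w,\emptyset)$.

The bound on the size follows from CH. By CH and the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two which have the same height and weighting, and agree on the intersection of their supports. Their union is a condition by Lemma~\ref{lem:criterion}.
\end{proof}

It follows that $\PP$ preserves cardinals, cofinalities and $\GCH$. Further, each nice $\PP$-name for a subset of~$\w_1$ is a $\PP_\xi$-name for some $\xi<\w_2$, and for each~$\xi$ there are at most $\aleph_2$ such names. So the usual bookkeeping ensures that every function from $\w_1$ to~$2$ in the extension is named by some~$\dot H_\xi$.

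Let $G\subseteq\PP$ be generic, and let $G_\zeta=G\cap\PP_\zeta$. Taking unions over~$G$, we obtain a weighting $w$ of~$\w_1$, which is in $V[G_0]$, and functions $f_\eta\colon\w_1\to\w$ for $\eta<\w_2$. These functions show that $w$ satisfies (A) of Lemma~\ref{lem:space} in~$V[G]$.

\subsection{Diamonds in the extension}

\begin{proposition}\label{prop:diamond}
In $V[G]$, $\diamondsuit_S$ holds for every stationary $S\subseteq\w_1$.
\end{proposition}

\begin{proof}
We may assume that $S$ consists of limit ordinals. Find $\zeta<\w_2$ such that $S\in V[G_\zeta]$; it is stationary in that model too. Fix in~$V$ surjections $e_\delta\colon\w\to\delta$, for $0<\delta<\w_1$. We show that the sets
\[
A_\delta=\{e_\delta(k):f_\zeta(\delta+1+k)\text{ is odd}\}\qquad(\delta\in S)
\]
form a diamond sequence.

We work in $V[G_\zeta]$, over which $G$ is generic for $\RR=\{p\in\PP:p\rest\zeta\in G_\zeta\}$. Let $p_0\in\RR$, and let $\dot A$ and $\dot C$ be $\RR$-names for a subset of~$\w_1$ and for a club. We may assume that $\zeta\in u^{p_0}$. Since $S$ is stationary, there are countable elementary submodels $N_0\in N_1\in\cdots$ of a large~$\HH_\chi$, containing all of these objects and the assignment~$t$, such that the ordinals $\delta_n=N_n\cap\w_1$ have supremum $\delta\in S$. Let $\delta_{-1}=0$ and
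\[
\Lambda=\{\beta<\delta:w(\beta,\delta)>0\}.
\]

We define an increasing sequence of conditions $p_n\in\RR\cap N_n$. Suppose that $p_n$ is given. The set $\Lambda\cap\delta_n$ is finite; let $m$ bound the numbers $w(\beta,\delta)$ for $\beta$ in this set. Choose $q\in G_\zeta\cap N_n$ extending $p_n\rest\zeta$, whose height is greater than $\gamma^{p_n}$, $\delta_{n-1}$ and all elements of $\Lambda\cap\delta_n$. Then choose $p_{n+1}\in\RR\cap N_n$ extending $q\vee_m p_n$, which:
\begin{itemize}
\item forces some ordinal in $[\delta_{n-1},\delta_n)$ into~$\dot C$; and
\item decides whether $e_\delta(k)\in\dot A$, for each $k\le n$ with $e_\delta(k)<\delta_n$.
\end{itemize}

The heights of these conditions increase strictly to~$\delta$. As $\gamma^{p_{n+1}}<\delta_n$, our choice of $q$ and~$m$ gives
\[
f^{p_{n+1}}_\eta(\beta)\ge w(\beta,\delta)\qquad\text{for all }\eta\in u^{p_n}\setminus\zeta\text{ and }\gamma^{p_n}<\beta\le\gamma^{p_{n+1}}.
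\]
So in the notation of Lemma~\ref{lem:limit}, if $\eta\in u^{p_n}\setminus\zeta$, then $F_\eta(\beta)\ge w(\beta,\delta)$ for all $\beta<\delta$ outside the finite set $\Lambda\cap(\gamma^{p_n}+1)$.

The conditions $p_n$ together decide $\dot A\cap\delta$ to be some set~$a$. Since $\PP_\zeta$ is countably closed, $\seq{p_n}$ and~$a$ are in~$V$. By genericity there is some $q^*\in G_\zeta$ of height at least $\delta+\w$ whose support contains $\zeta\cap\bigcup_n u^{p_n}$. It is compatible with every $p_n\rest\zeta$, and therefore extends every $p_n\rest\zeta$. Also $w^{q^*}\subseteq w$. By Lemma~\ref{lem:limit}, applied in~$V$, the sequence $\seq{p_n}$ has an upper bound~$r$ with $r\rest\zeta=q^*$, such that $f^r_\zeta(\delta+1+k)$ is odd exactly when $e_\delta(k)\in a$. Then $r\in\RR$, and $r$ forces that $\delta\in\dot C\cap S$ and $A_\delta=\dot A\cap\delta$.
\end{proof}

\subsection{Trees of conditions}

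It remains to verify (B) of Lemma~\ref{lem:space}. We will look for an edge of the form $\{\beta,\delta\}$, where $\delta$ is the limit of the heights of a sequence of conditions. The difficulty is that the colours $\dot H_\eta(\delta)$ are not known while this sequence is being built. We therefore prepare for all possibilities, finitely many coordinates at a time. We return to working in~$V$.

\begin{definition}
Let $s\subseteq\w_2$ be finite. An \emph{$s$-tree} is a family $\bar p=\seq{p_\s}_{\s\in2^s}$ of conditions in~$\PP$ such that for all $\xi\le\w_2$, if $\s$ and $\tau$ agree on $s\cap\xi$, then $p_\s\rest\xi=p_\tau\rest\xi$.
\end{definition}

Taking $\xi=0$, we see that the conditions in a tree have a common height and a common weighting.

\begin{lemma}\label{lem:tree}
Let $\bar p$ be an $s$-tree of height~$\gamma$. Let $\s\in2^s$, $r\ge p_\s$ and $m<\w$. There is an $s$-tree $\bar q$ with $q_\s=r$ such that for all $\tau\in2^s$, we have $q_\tau\ge p_\tau$, and each $\eta\in u^{q_\tau}$ satisfies one of the following:
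\begin{orderedlist}
\item $\tau$ and $\s$ agree on $s\cap(\eta+1)$, and $q_\tau\rest\eta=r\rest\eta$;
\item $f^{q_\tau}_\eta(\beta)\ge m$ for all $\beta\in(\gamma,\gamma^r]$.
\end{orderedlist}
\end{lemma}

\begin{proof}
For $\tau\ne\s$, let $\xi(\tau)$ be the least element of~$s$ on which $\tau$ and $\s$ differ; let $\xi(\s)=\w_2$. Then $r\rest\xi(\tau)$ extends $p_\tau\rest\xi(\tau)$, so we can let
\[
q_\tau=(r\rest\xi(\tau))\vee_m p_\tau.
\]
Alternative (i) holds for $\eta<\xi(\tau)$, and (ii) holds for $\eta\ge\xi(\tau)$.

Suppose that $\tau$ and $\tau'$ agree on $s\cap\zeta$. If $\xi(\tau)\ge\zeta$, then $\xi(\tau')\ge\zeta$ and $q_\tau\rest\zeta=r\rest\zeta=q_{\tau'}\rest\zeta$. Otherwise $\xi(\tau)=\xi(\tau')$, and as $p_\tau\rest\zeta=p_{\tau'}\rest\zeta$, both restrictions equal $(r\rest\xi(\tau))\vee_m(p_\tau\rest\zeta)$. So $\bar q$ is an $s$-tree.
\end{proof}

\begin{proposition}\label{prop:edge}
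In $V[G]$, every function from $\w_1$ to $\w$ has an edge.
\end{proposition}

\begin{proof}
Let $\dot g$ name such a function, and let $p\in\PP$. In $\w$ many rounds we construct finite sets $\emptyset=s_0\subseteq s_1\subseteq\cdots$ and $s_n$-trees~$\bar p^n$. We also construct a set $\Lambda\subseteq\w_1$, and numbers $m(\beta)$ for $\beta\in\Lambda$. By bookkeeping, we arrange that $u=\bigcup_n s_n$ contains the supports of all the conditions in these trees.

Round $0$ starts with the tree consisting of~$p$. Round $n>0$ starts with the $s_n$-tree $\seq{p^{n-1}_{\s\rest s_{n-1}}}_{\s\in2^{s_n}}$. During round~$n$ we treat each $\s\in2^{s_n}$ in turn. Let $\bar p$ be the current tree, and let $\gamma$ be its height. We ask whether there are $r\ge p_\s$ and $\beta\in(\gamma,\w_1)$ such that
\begin{equation}\label{eq:pattern}
r\Vdash\dot H_\eta(\beta)=\s(\eta)\qquad\text{for all }\eta\in s_n.
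\end{equation}
If not, we do nothing. If so, we choose such $r$ and~$\beta$. Extending~$r$, we may assume that $\gamma^r\ge\beta$ and that $r$ forces $\dot g(\beta)=k$ for some~$k$. We put $\beta$ into~$\Lambda$, and let
\[
m(\beta)=\max\{k,n\}+1.
\]
We then replace $\bar p$ by the tree given by Lemma~\ref{lem:tree} for $\s$, $r$ and~$m(\beta)$. After every $\s$ has been treated, we use the same lemma once more to increase the height. The result is~$\bar p^n$.

Let $\delta$ be the supremum of the heights of the trees. Each round adds finitely many ordinals to~$\Lambda$, all above the height reached in the previous round. So $\Lambda\subseteq\delta$, and $\Lambda\cap\beta$ is finite for all $\beta<\delta$. We can therefore extend the weightings of the trees to a weighting $w^*$ of $\delta+1$, by letting $w^*(\beta,\delta)=m(\beta)$ for $\beta\in\Lambda$, and $w^*(\beta,\delta)=0$ for all other $\beta<\delta$.

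For $x\in2^u$ write $p^n_x=p^n_{x\rest s_n}$. The sequence $\seq{p^n_x}_{n<\w}$ is increasing, and $p^n_x\rest\xi$ depends only on $x\rest(u\cap\xi)$. If $\eta$ is in the support of some $p^n_x$, let $F^x_\eta\colon\delta\to\w$ be the union of the functions~$f^{p^n_x}_\eta$. For such~$\eta$, all but finitely many $\beta\in\Lambda$ satisfy
\begin{equation}\label{eq:ready}
F^x_\eta(\beta)\ge m(\beta),\quad\text{or some }p^n_x\rest\eta\text{ forces }\dot H_\eta(\beta)=x(\eta).
\end{equation}
Indeed, for all large~$n$, the ordinal $\eta$ is both in~$s_n$ and in the support of~$p^{n-1}_x$. If $\beta$ is chosen in such a round, then \eqref{eq:ready} follows from~\eqref{eq:pattern} and the two alternatives of Lemma~\ref{lem:tree}, with $\tau=x\rest s_n$.

\smallskip

Next we find a branch $x$ which agrees with the colours of~$\delta$. Let $\seq{\eta_i}_{i\le i^*}$ be the increasing enumeration of $u\cup\{\w_2\}$; the ordinal $i^*$ is countable. By recursion on $i\le i^*$ we define $x\rest(u\cap\eta_i)$ and an increasing sequence of conditions $q_i\in\PP_{\eta_i}$ such that:
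\begin{itemize}
\item $q_i$ extends $p^n_x\rest\eta_i$ for all~$n$;
\item $q_i$ forces that $\dot H_\eta(\delta)=x(\eta)$ for all $\eta\in u\cap\eta_i$.
\end{itemize}
Let $q_0=(\delta,w^*,\emptyset)$. At a limit~$i$, let $q_i$ be any upper bound of $\seq{q_j}_{j<i}$ in~$\PP_{\eta_i}$; one exists by Lemma~\ref{lem:preservation}. In both cases the requirements are met, because the support of $p^n_x\rest\eta_i$ is contained in $\{\eta_j:j<i\}$.

For the successor step, let $i<i^*$ and $\eta=\eta_i$. Extend $q_i$ to some $q'\in\PP_\eta$ which decides $\dot H_\eta(\delta)$, and let $x(\eta)$ be the value decided. This determines the conditions $p^n_x\rest\eta_{i+1}$. If $\eta$ is in the support of none of them, let $q_{i+1}=q'$. Otherwise $F^x_\eta$ is determined. Let $k$ bound $m(\beta)$ for the finitely many $\beta\in\Lambda$ which fail~\eqref{eq:ready}, and let
\[
f=F^x_\eta\cup\{(\delta,k)\}\cup t(w^{q'},\delta,0).
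\]
We obtain $q_{i+1}$ by adding $f$ to~$q'$ as coordinate~$\eta$.

We check that this is a condition. Every edge of~$f$ is contained in $\delta+1$. An edge contained in~$\delta$ is an edge of some $f^{p^n_x}_\eta$, so $p^n_x\rest\eta$, and hence~$q'$, forces that $\dot H_\eta$ is constant on it. Any other edge is $\{\beta,\delta\}$, where $\beta\in\Lambda$ and $m(\beta)>\max\{F^x_\eta(\beta),k\}$. Such $\beta$ must satisfy the second alternative of~\eqref{eq:ready}. So $q'$ forces that $\dot H_\eta(\beta)=x(\eta)=\dot H_\eta(\delta)$. This completes the recursion.

\smallskip

Extend $q_{i^*}$ to a condition~$q$ which forces $\dot g(\delta)=n$ for some~$n$. Consider the moment in round~$n$ at which $\s=x\rest s_n$ was treated. The condition $q$ extends~$p^n_x$, and so extends the condition which was then~$p_\s$. It forces that $\dot H_\eta(\delta)=\s(\eta)$ for all $\eta\in s_n$. Thus $q$ and $\delta$ show that the answer to our question was positive. Let $r$ and $\beta$ be the ones that we chose. Then $q\ge p^n_x\ge r\ge p$, and $q$ forces that
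\[
w(\beta,\delta)=m(\beta)>\max\{\dot g(\beta),\dot g(\delta)\}.
\]
That is, $q$ forces that $\{\beta,\delta\}$ is an edge of~$\dot g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diamonds}]
We force with $\PP$ over~$L$. We have seen that cardinals, cofinalities and $\GCH$ are preserved. Part~(c) follows from Lemma~\ref{lem:space} and Proposition~\ref{prop:edge}. Part~(b) for~$\w_1$ is Proposition~\ref{prop:diamond}.

Finally, let $\kappa\ge\w_2$ be regular and let $S\subseteq\kappa$ be stationary in~$L[G]$. As $\PP$ has size at most~$\aleph_2$ in~$L$, we have $L[G]=L[B]$ for some $B\subseteq\w_2$. So Jensen's argument \cite{Jen72} applies. Namely, for $\alpha\in S$ let $(A_\alpha,C_\alpha)$ be the least pair in $L[B\cap\alpha]$ such that $A_\alpha\subseteq\alpha$, $C_\alpha$ is a club of~$\alpha$, and $A_\alpha\cap\beta\ne A_\beta$ for all $\beta\in S\cap C_\alpha$. If there is none, let $A_\alpha=\emptyset$. Suppose that $\seq{A_\alpha}$ is not a diamond sequence, and let $(A,C)$ be the least counterexample in~$L[B]$. Take an elementary submodel $N$ of $(L_{\kappa^+}[B];\in,B)$, of size less than~$\kappa$ and containing these objects, such that $\alpha=N\cap\kappa\in S$. Its collapse is an initial segment of $L[B\cap\alpha]$, and so $A_\alpha=A\cap\alpha$. But $\alpha\in C$, a contradiction.
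\end{proof}

\end{document}
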